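\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{Approximately Stable Committees via Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

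\begin{abstract}
A committee of $k$ candidates is $\gamma$-stable if every outsider is preferred to the whole committee by less than a $\gamma/k$ fraction of the voters.
With ranked ballots, $4.911$-stable committees always exist, but the proof rests on a fixed point that is not known to be efficiently computable.
The best factor previously obtained by convex methods is $9.82$.
We give a deterministic polynomial-time algorithm that finds a $6.13$-stable committee.
It solves $O(\log n)$ linear programs, where $n$ is the number of voters, and rounds each of their solutions.
The main idea is to give a voter partial credit for a round that serves her only partly, and to pass just the remaining fraction of her weight to the next round.
The same guarantee holds in participatory budgeting with arbitrary costs and monotone preferences, in time polynomial in the number of objections considered.
There it improves on the algorithmic factor $32+\varepsilon$ of Jiang, Munagala and Wang.
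\end{abstract}

\section{Introduction}

Stability is a central way of making proportional representation precise.
A group of voters that makes up a given share of the electorate is entitled to that share of the seats or the budget.
An outcome is stable if no group can use its entitlement to buy something that all its members prefer.
The notion applies to multiwinner elections with ranked ballots \citep{AEF+17}, and to participatory budgeting (PB), where candidates are projects with different costs.

Stable outcomes need not exist, so one asks that no group can object even with a $1/\gamma$ fraction of its entitlement.
\citet{JMW20} proved that a constant $\gamma$ is always attainable, with $\gamma=16$ for ranked ballots and $\gamma=32$ for arbitrary monotone preferences.
For ranked ballots, \citet{CLR+25} lowered the factor to $9.8217$, and \citet{SNL26} lowered it to $4.9108$.

The last improvement changed the nature of the argument.
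The earlier proofs sample the committee from the solution of a convex minimax problem.
The proof of \citeauthor{SNL26} samples from a Lindahl equilibrium with ordinal preferences, whose existence follows from Kakutani's theorem.
To our knowledge, no polynomial-time algorithm for this equilibrium is known, and enumerating all committees takes time exponential in their size.
The question of finding such committees efficiently has been raised explicitly; see the discussion by \citet{Pet26}.
This leaves a factor of two between what is known to exist and what convex methods have delivered.

In this paper, we ask: \emph{how stable a committee can be computed in polynomial time?}
We show that most of the factor of two can be recovered without a fixed point.

\subsection{Our Results}

Our main result (\Cref{thm:main}) is a deterministic algorithm that computes a $6.13$-stable outcome for any monotone preferences and any costs.
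Its running time is polynomial in the size of the instance, including a list of the objections against which stability is required.
For ranked ballots it suffices to list the single candidates, so the algorithm runs in polynomial time and its output is stable against all objections (\Cref{cor:rankings}).
\Cref{tab:summary} compares this with earlier bounds.

\begin{table}[t]
\centering
\begin{tabular}{lccl}
\toprule
 & Ranked ballots & General PB & Method \\
\midrule
\citet{JMW20} & $16$ & $32$ & minimax \\
\citet{CLR+25} & $9.8217$ & & minimax \\
\textbf{This paper} & $\mathbf{6.13}$ & $\mathbf{6.13}$ & linear programming \\
\midrule
\citet{NS24} & & $6.24$ & fixed point \\
\citet{SNL26} & $4.9108$ & & fixed point \\
\bottomrule
\end{tabular}
\caption{Stability factors. The methods above the middle line are convex. For general PB, running times are measured against the number of objections considered.}
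\label{tab:summary}
\end{table}

In \Cref{sec:pricing}, we compute a fractional outcome in which each voter puts a price on each objection and no objection collects too much.
In \Cref{sec:rounding}, we round this outcome and bound the expected \emph{shortfall} of a voter.
This is the part of her weight that the prices fail to cover on the objections she still supports.

In \Cref{sec:main}, we iterate these two steps.
Earlier recursive constructions either discard a voter after a round or pass her on with her full weight.
That is well suited to the step-shaped prices of the fixed-point argument.
Convex prices, however, fall off gradually, and an all-or-nothing recursion wastes every price below one.
We multiply the weight of each voter by her shortfall instead, which brings the factor from $9.82$ down to $6.13$.

We do not reach the existence bound of $4.9108$, and whether it can be attained in polynomial time remains open.
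In \Cref{sec:limits}, we show that no other convex price function improves our analysis appreciably.

\subsection{Related Work}

\citet{CJMW20} introduced stable lotteries over committees.
\citet{JMW20} turned them into approximately stable committees by sampling and then recursing on the voters who were poorly served.
They also gave a $(32+\varepsilon)$-approximation algorithm for stability against objections of bounded size.
Our algorithm follows their scheme of sampling and recursing with geometrically shrinking allowances.

The closest work to ours is that of \citet{CLR+25}.
They showed, by the minimax theorem, that a convex function of a candidate's rank with respect to a lottery can be bounded on average over the voters, simultaneously for all candidates.
\Cref{lem:pricing} is a version of their lemma with voter weights and costs, specialized to a function for which the problem is a linear program.
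\citet{NS24} and \citet{SNL26} dispensed with convexity by using Lindahl equilibria; see also \citet{SN26} and the exposition of \citet{CRW26}.
What we add is the fractional recursion, together with a price function and a deterministic rounding step suited to it.

For a fixed committee size, the same question leads to Condorcet winning sets \citep{ELS15}.
Five candidates always suffice to prevent a majority objection \citep{SNL26}, and it is open whether four do \citep{KK26}.
Small committees can be found by enumeration, so our interest is in the case where the committee size is part of the input.
A separate line of work approximates the core for cardinal utilities by requiring objectors to gain a multiplicative factor \citep[e.g.,][]{MSWW22}.
Here, any strict improvement counts as an objection.

\section{Preliminaries}
\label{sec:prelim}

For $z\in\Real$, write $z^+\coloneqq\max\{z,0\}$.
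An \emph{instance} consists of the following.
\begin{itemize}
\item A set $N$ of $n$ \emph{voters} and a set $C$ of $m$ \emph{candidates}.
\item A positive rational cost for each candidate, and a positive rational \emph{budget} $B$.
For $W\subseteq C$, $\cost(W)$ is the total cost of the members of $W$.
\item For each voter $i$, a complete and transitive relation $\succeq_i$ on the subsets of $C$, with strict part $\succ_i$.
It is \emph{monotone}: $U\subseteq W$ implies $W\succeq_i U$.
We access it only by comparing two sets.
\item An explicitly listed nonempty family $\cT$ of nonempty subsets of $C$, called \emph{objections}.
\end{itemize}

\paragraph{Stability}
The \emph{supporters} of an objection $T$ against $W\subseteq C$ are the voters in $N(T,W)\coloneqq\{i\in N\mid T\succ_i W\}$.

\begin{definition}[$\gamma$-stability]
A set $W\subseteq C$ is \emph{$\gamma$-stable against $\cT$} if $\cost(W)\le B$ and, for every $T\in\cT$,
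\[
|N(T,W)|<\gamma\cdot\frac{\cost(T)}{B}\cdot n .
\]
It is \emph{$\gamma$-stable} if this holds for every nonempty $T\subseteq C$.
\end{definition}

\paragraph{Ranked Ballots}
In an election with \emph{ranked ballots}, every candidate has cost $1$ and $B=k$ is a positive integer.
Each voter ranks the candidates, possibly with ties, and compares two sets by her favourite member of each.
The empty set is worst.
Here $N(T,W)=\bigcup_{c\in T}N(\{c\},W)$, so a committee that is $\gamma$-stable against the singletons is $\gamma$-stable.

\paragraph{Fractional Outcomes and Depth}
A \emph{fractional outcome} is a vector $\vec x\in\Real_{\ge0}^{\cT}$, and its cost is $\cost(\vec x)\coloneqq\sum_{T\in\cT}x_T\cost(T)$.
The \emph{depth} of an objection $T$ for voter $i$ is the mass of the objections that she likes at least as much as $T$:
\[
d_i(T,\vec x)\coloneqq\sum_{U\in\cT:\;U\succeq_i T}x_U .
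\]
Depth is linear in $\vec x$.
For a vector $\vec r\in\Real_{\ge0}^N$ of voter \emph{weights}, we write $\|\vec r\|\coloneqq\sum_{i\in N}r_i$.

\section{Pricing Objections}
\label{sec:pricing}

An objection of large depth is unlikely to attract a voter once the fractional outcome is rounded.
We therefore let each voter put a price on each objection that decreases with its depth.
The \emph{price function} and its area are
\begin{equation}
\label{eq:price}
g(b)\coloneqq\frac{(18-5b)^+}{13}\quad(b\ge0),
\qquad
A\coloneqq\int_0^\infty g(b)\,db=\frac{162}{65}.
\end{equation}
The function $g$ is convex and non-increasing, with $g(1)=1$ and $g(18/5)=0$.
We first show that a cheap fractional outcome keeps the total price of every objection low.

\begin{lemma}
\label{lem:pricing}
For all rational $\vec r\in\Real_{\ge0}^N$ and $\kappa>0$, we can compute in polynomial time a fractional outcome $\vec x$ such that
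\begin{enumerate}[label=\textbf{(P\arabic*)},leftmargin=*]
\item\label{p:cost} $\cost(\vec x)\le A\|\vec r\|/\kappa$;
\item\label{p:price} $\sum_{i\in N}r_i\,g\big(d_i(T,\vec x)\big)\le\kappa\cdot\cost(T)$ for every $T\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with existence.
If $\|\vec r\|=0$, take $\vec x=\vec 0$.
Otherwise, let $s\coloneqq A\|\vec r\|/\kappa$, and let $X$ be the set of fractional outcomes of cost at most $s$.
As costs are positive, $X$ is compact and convex.
For $\vec x\in X$ and a probability distribution $\vec\pi$ on $\cT$, define
\[
f(\vec x,\vec\pi)\coloneqq\sum_{T\in\cT}\frac{\pi_T}{\cost(T)}\sum_{i\in N}r_i\,g\big(d_i(T,\vec x)\big).
\]
This function is continuous, convex in $\vec x$ and linear in $\vec\pi$.
By the minimax theorem \citep{Sio58},
\[
\min_{\vec x\in X}\max_{\vec\pi}f(\vec x,\vec\pi)=\max_{\vec\pi}\min_{\vec x\in X}f(\vec x,\vec\pi).
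\]
Conditions \ref{p:cost} and \ref{p:price} can be met exactly when the left-hand side is at most $\kappa$.
So it suffices to find, for each $\vec\pi$, some $\vec x\in X$ with $f(\vec x,\vec\pi)\le\kappa$.

Given $\vec\pi$, set $x_T\coloneqq s\,\pi_T/\cost(T)$, so that $\cost(\vec x)=s$.
Fix a voter $i$ and list her indifference classes in $\cT$ as $E_1,\dots,E_h$, from best to worst.
Let $b_j$ be the total mass of $E_1\cup\dots\cup E_j$, and let $b_0\coloneqq0$.
Every member of $E_j$ has depth $b_j$.
Since $g$ is non-increasing and non-negative,
\[
\sum_{T\in\cT}x_T\,g\big(d_i(T,\vec x)\big)=\sum_{j=1}^h(b_j-b_{j-1})\,g(b_j)\le\int_0^{b_h}g(b)\,db\le A .
\]
It follows that
\[
f(\vec x,\vec\pi)=\frac1s\sum_{i\in N}r_i\sum_{T\in\cT}x_T\,g\big(d_i(T,\vec x)\big)\le\frac{A\|\vec r\|}{s}=\kappa .
\]

We now turn to computation.
Consider the following linear system in non-negative variables $x_T$ and $y_{iT}$:
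\begin{equation}
\label{eq:lp}
\begin{aligned}
\sum_{T\in\cT}x_T\cost(T)&\le A\|\vec r\|/\kappa,\\
13\,y_{iT}+5\sum_{U\in\cT:\;U\succeq_iT}x_U&\ge18 &&\text{for all } i\in N,\ T\in\cT,\\
\sum_{i\in N}r_i\,y_{iT}&\le\kappa\cdot\cost(T) &&\text{for all } T\in\cT.
\end{aligned}
\end{equation}
The second line and non-negativity together say that $y_{iT}\ge g(d_i(T,\vec x))$.
Hence $\vec x$ extends to a solution of \eqref{eq:lp} if and only if it satisfies \ref{p:cost} and \ref{p:price}.
The system is therefore feasible.
It has polynomial size, so an exact rational solution can be found in polynomial time \citep{Kha79}.
\end{proof}

\section{Rounding with Partial Credit}
\label{sec:rounding}

We next round a fractional outcome to a subfamily $\cS\subseteq\cT$, whose members will all be funded.
A voter can then support only the objections that she prefers to every member of $\cS$.
If her price on each of these is at least one, then \ref{p:price} accounts for her entire weight.
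Otherwise it accounts for a part of her weight, and we record what is missing.

\begin{definition}[Shortfall]
\label{def:shortfall}
Fix a fractional outcome $\vec x$.
The \emph{shortfall} of voter $i$ under $\cS\subseteq\cT$ is
\[
\sigma_i(\cS)\coloneqq\max\Big(\{0\}\cup\big\{1-g(d_i(T,\vec x))\ \big|\ T\in\cT,\ T\succ_iU\text{ for all }U\in\cS\big\}\Big).
\]
We write $\bar\sigma_i(\cS)$ for $\sigma_i(\cS)$ rounded up to a multiple of $10^{-5}$.
\end{definition}

Both quantities lie in $[0,1]$.
The rounding serves only to keep the numbers in our algorithm short.
For the rest of the paper, let
\[
q\coloneqq0.362 .
\]

\begin{lemma}
\label{lem:shortfall}
Let $\cS$ contain each $T\in\cT$ independently with probability $p_T\coloneqq\min\{1,x_T\}$.
Then $\E[\bar\sigma_i(\cS)]\le q^2$ for every voter $i$.
\end{lemma}

\begin{proof}
Fix $z\in[0,1)$.
By \eqref{eq:price}, we have $1-g(b)>z$ if and only if $b>1+13z/5$.
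Call an objection \emph{deep} if its depth for voter $i$ exceeds $1+13z/5$.
Then $\sigma_i(\cS)>z$ if and only if she strictly prefers some deep objection to every member of $\cS$.

If there is no deep objection, this event has probability zero.
Otherwise, let $T_z$ be a deep objection that she likes best.
The event implies that $\cS$ contains no $U$ with $U\succeq_iT_z$.
Since $1-p_U\le e^{-x_U}$ for every $U$,
\[
\Pr[\sigma_i(\cS)>z]\le\prod_{U\in\cT:\;U\succeq_iT_z}(1-p_U)\le e^{-d_i(T_z,\vec x)}\le e^{-1-13z/5}.
\]
Integrating over $z$ gives
\[
\E[\sigma_i(\cS)]\le\int_0^1e^{-1-13z/5}\,dz=\frac5{13}\left(e^{-1}-e^{-18/5}\right)<0.13099 .
\]
Therefore $\E[\bar\sigma_i(\cS)]<0.131<0.131044=q^2$.
\end{proof}

We will only need a linear combination of cost and shortfall to be small.
This allows us to round deterministically, by the method of conditional expectations \citep{Rag88}.

\begin{lemma}
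\label{lem:rounding}
Given a rational fractional outcome $\vec x$, rational weights $\vec r$ and a rational $\mu\ge0$, we can compute in polynomial time a family $\cS\subseteq\cT$ with
\begin{equation}
\label{eq:rounding}
\sum_{T\in\cS}\cost(T)+\mu\sum_{i\in N}r_i\,\bar\sigma_i(\cS)\le\cost(\vec x)+\mu\,q^2\|\vec r\| .
\end{equation}
\end{lemma}

\begin{proof}
For $\vec p\in[0,1]^{\cT}$, let $F(\vec p)$ be the expected value of the left-hand side of \eqref{eq:rounding} when each $T$ is included independently with probability $p_T$.
The shortfalls are always taken with respect to the given $\vec x$.
By \Cref{lem:shortfall}, the vector $p_T=\min\{1,x_T\}$ makes $F(\vec p)$ at most the right-hand side of \eqref{eq:rounding}.

We can evaluate $F$ exactly in polynomial time.
The expected cost is $\sum_Tp_T\cost(T)$.
For the shortfalls, let $E_1,\dots,E_h$ be the indifference classes of voter $i$, from best to worst.
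The value $\bar\sigma_i(\cS)$ depends only on the first class that meets $\cS$, if there is one.
Put $Q_j\coloneqq\prod_{U\in E_1\cup\dots\cup E_j}(1-p_U)$ and $Q_0\coloneqq1$.
The first such class is $E_j$ with probability $Q_{j-1}-Q_j$, and $\cS$ is empty with probability $Q_h$.

The function $F$ is affine in each coordinate.
We go through the coordinates one at a time and set each to $0$ or $1$, whichever gives the smaller value.
This never increases $F$, and the final vector is the indicator of a family satisfying \eqref{eq:rounding}.
\end{proof}

\section{Computing a Stable Outcome}
\label{sec:main}

We can now state our main result.

\begin{theorem}
\label{thm:main}
For every instance, \Cref{alg:main} returns a set that is $6.13$-stable against $\cT$.
The algorithm is deterministic, and its running time and number of comparisons are polynomial in $n$, $m$, $|\cT|$ and the encoding length of the costs and the budget.
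\end{theorem}

\subsection{The Algorithm}

\Cref{alg:main} works in $L$ rounds and uses the parameters
\begin{equation}
\label{eq:params}
\lambda\coloneqq6.125\cdot\frac nB,\qquad
K\coloneqq\frac{A}{\lambda(1-q)^2},\qquad
L\coloneqq\lceil\log_2(1300\,n)\rceil .
\end{equation}
We aim to allow each objection about $\lambda$ supporters per unit of cost.
Round $t$ is given the share $(1-q)q^t$ of this allowance.

Every voter starts with weight one.
In each round, we price the objections for the current weights, round the resulting fractional outcome, and fund the chosen objections.
We then multiply the weight of each voter by her shortfall.
The penalty passed to the rounding step, $Kq^{-(t+1)}$, is the budget that we set aside for each unit of weight that survives round $t$.

\begin{algorithm}[t]
\caption{Stable Outcome by Partial Credit}
\label{alg:main}
\DontPrintSemicolon
\KwIn{Voters $N$, candidates $C$, costs, budget $B$, preferences $(\succeq_i)_{i\in N}$, objections $\cT$.}
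$W\gets\emptyset$ and $r^0_i\gets1$ for all $i\in N$\;
\For{$t=0,1,\dots,L-1$}{
  $\kappa_t\gets\lambda(1-q)q^t$\;
  Compute $\vec x^{\,t}$ by \Cref{lem:pricing} with weights $\vec r^{\,t}$ and $\kappa=\kappa_t$.\;
  Compute $\cS_t$ by \Cref{lem:rounding} from $\vec x^{\,t}$, with weights $\vec r^{\,t}$ and $\mu=Kq^{-(t+1)}$.\;
  $W\gets W\cup\bigcup_{T\in\cS_t}T$\;
  $r^{t+1}_i\gets r^t_i\cdot\bar\sigma_i(\cS_t)$ for all $i\in N$, where the shortfall is taken with respect to $\vec x^{\,t}$\;
}
\Return{$W$}
\end{algorithm}

\subsection{The Analysis}

The proof of \Cref{thm:main} rests on two lemmas about the returned set $W$.
The first shows that $W$ is affordable and that little weight is left at the end.

\begin{lemma}
\label{lem:budget}
We have $\cost(W)\le B$ and $\|\vec r^{\,L}\|\le1/1300$.
\end{lemma}

\begin{proof}
Fix a round $t$.
By \ref{p:cost} and \eqref{eq:params},
\[
\cost(\vec x^{\,t})\le\frac{A\,\|\vec r^{\,t}\|}{\lambda(1-q)q^t}=(1-q)\,Kq^{-t}\|\vec r^{\,t}\| .
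\]
Substituting this into \eqref{eq:rounding} gives
\[
\sum_{T\in\cS_t}\cost(T)+Kq^{-(t+1)}\|\vec r^{\,t+1}\|
\le(1-q)\,Kq^{-t}\|\vec r^{\,t}\|+Kq^{-(t+1)}q^2\|\vec r^{\,t}\|
=Kq^{-t}\|\vec r^{\,t}\| .
\]
We sum over all rounds.
The cost of a union is at most the sum of the costs, and $\|\vec r^{\,0}\|=n$, so
\begin{equation}
\label{eq:telescope}
\cost(W)+Kq^{-L}\|\vec r^{\,L}\|\le Kn .
\end{equation}
Now $A=162/65<2.4924$, whereas $6.125\cdot(1-q)^2=6.125\cdot0.407044>2.4931$.
Hence
\[
\cost(W)\le Kn=\frac{A}{6.125\,(1-q)^2}\cdot B<B .
\]
Inequality \eqref{eq:telescope} also gives $\|\vec r^{\,L}\|\le q^Ln\le2^{-L}n\le1/1300$.
\end{proof}

The second lemma shows that the prices, added up over the rounds, account for all but the remaining weight of every supporter.

\begin{lemma}
\label{lem:supporters}
For every $T\in\cT$, we have $|N(T,W)|\le\lambda\cdot\cost(T)+\|\vec r^{\,L}\|$.
\end{lemma}

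\begin{proof}
Fix a voter $i\in N(T,W)$ and a round $t$.
Every $U\in\cS_t$ is a subset of $W$, so $T\succ_iW\succeq_iU$ by monotonicity.
By \Cref{def:shortfall}, it follows that $1-\bar\sigma_i(\cS_t)\le g(d_i(T,\vec x^{\,t}))$.
Multiplying by $r^t_i$, we get
\[
r^t_i-r^{t+1}_i\le r^t_i\,g\big(d_i(T,\vec x^{\,t})\big).
\]
Since $r^0_i=1$, summing over the rounds yields
\[
1\le r^L_i+\sum_{t=0}^{L-1}r^t_i\,g\big(d_i(T,\vec x^{\,t})\big).
\]
We now sum over $i\in N(T,W)$.
All weights and prices are non-negative, so we may extend the sums on the right to all of $N$.
By \ref{p:price},
\[
|N(T,W)|\le\|\vec r^{\,L}\|+\sum_{t=0}^{L-1}\kappa_t\cdot\cost(T)\le\|\vec r^{\,L}\|+\lambda\cdot\cost(T),
\]
where the last step uses $\sum_{t\ge0}(1-q)q^t=1$.
\end{proof}

With these two lemmas, we can prove the theorem.

\begin{proof}[Proof of \Cref{thm:main}]
By \Cref{lem:budget}, $\cost(W)\le B$.
Suppose that some $T\in\cT$ has $s\ge6.13\cdot n\cdot\cost(T)/B$ supporters.
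Then $s$ is a positive integer, and $\lambda\cdot\cost(T)\le(6.125/6.13)\,s$.
By \Cref{lem:budget,lem:supporters},
\[
\frac1{1226}\le\frac{s}{1226}=\Big(1-\frac{6.125}{6.13}\Big)s\le s-\lambda\cdot\cost(T)\le\frac1{1300},
\]
a contradiction.
Hence $W$ is $6.13$-stable against $\cT$.

It remains to bound the running time.
We first sort $\cT$ for each voter, after which no further comparisons are needed.
There are $L=O(\log n)$ rounds.
Each weight $r^t_i$ lies in $[0,1]$ and is a multiple of $10^{-5t}$, so it has $O(\log n)$ bits.
The numbers $\kappa_t$ and $Kq^{-(t+1)}$ are also rationals of polynomial length.
Thus every call to \Cref{lem:pricing,lem:rounding} has an input of polynomial size, and takes polynomial time.
\end{proof}

\subsection{Ranked Ballots and Bounded Objections}

For ranked ballots, stability against the $m$ singletons implies stability, as noted in \Cref{sec:prelim}.
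\Cref{thm:main} therefore gives the following.

\begin{corollary}
\label{cor:rankings}
Given ranked ballots of $n$ voters over $m$ candidates and a size $k\le m$, a $6.13$-stable committee of at most $k$ candidates can be computed deterministically in time polynomial in $n$ and $m$.
In particular, fewer than $6.13\,n/k$ voters prefer any one candidate to all members of the committee.
\end{corollary}

For general preferences, \citet{JMW20} considered stability against all objections with at most $\ell$ candidates.
Taking $\cT$ to be this family improves their factor of $32+\varepsilon$.

\begin{corollary}
For arbitrary costs and monotone preferences, an outcome that is $6.13$-stable against all objections with at most $\ell$ candidates can be computed deterministically in time polynomial in $n$, $m^\ell$ and the encoding length of the costs and the budget.
\end{corollary}

\section{The Limits of Convex Prices}
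\label{sec:limits}

One may ask whether a different price function would do better.
Our analysis depends on a price function $g$ through two numbers, its area and the bound on the expected shortfall:
\[
A(g)\coloneqq\int_0^\infty g(b)\,db,\qquad
R(g)\coloneqq\int_0^\infty e^{-b}\,\big(1-g(b)\big)^+\,db .
\]
For the function in \eqref{eq:price}, $R(g)$ is the integral evaluated in \Cref{lem:shortfall}.
\Cref{lem:budget} needs $q^2\ge R(g)$, so the factor that the analysis yields is, up to the slack that we left for rounding,
\[
\Gamma(g)\coloneqq\frac{A(g)}{\big(1-\sqrt{R(g)}\big)^2}.
\]

This expression also explains the two earlier constants.
The step function that drops from $1$ to $0$ at depth $u$ gives $u/(1-e^{-u/2})^2$, whose minimum is the constant $4.9108\ldots$ of \citet{SNL26}.
It is not convex, so \Cref{lem:pricing} does not apply to it.
The convex function $(2-b/u)^+$ lies above the step and has twice its area.
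If its values below one earn no credit, we get twice the constant, which is $9.82\ldots$.

We now show that our choice of $g$ is essentially the best convex one.
Let
\[
\gamma^*\coloneqq\inf_{u,y>0}\ \frac{(u+y)^2}{2\,(1-e^{-u})\,(y-1+e^{-y})}.
\]
Numerical minimization gives $\gamma^*\approx6.1196$, near $(u,y)=(1.04,\,2.63)$.
The proof below does not use this value.

\begin{proposition}
Let $g\colon\Real_{\ge0}\to\Real_{\ge0}$ be convex and non-increasing, with $0<A(g)<\infty$.
Then $\Gamma(g)\ge\gamma^*$.
\end{proposition}

\begin{proof}
The function $g$ tends to zero and has positive area, so $0<R(g)<1$.
Define $u>0$ by $e^{-u}=\sqrt{R(g)}$.
We have
\[
e^{-2u}=R(g)\ge\int_u^\infty e^{-b}\big(1-g(b)\big)\,db=e^{-u}-\int_u^\infty e^{-b}g(b)\,db,
\]
and hence
\begin{equation}
\label{eq:tail}
\int_u^\infty e^{-b}g(b)\,db\ge e^{-u}(1-e^{-u}).
\end{equation}

Since $g$ is convex and tends to zero, there is a measure $\nu$ on $(0,\infty)$ with $g(b)=\int(s-b)^+\,d\nu(s)$ for all $b>0$.
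In particular, $A(g)=\int(s^2/2)\,d\nu(s)$.
For $s=u+y$ with $y>0$, the definition of $\gamma^*$ gives
\[
\gamma^*\int_u^\infty e^{-b}(s-b)^+\,db=\gamma^*\,e^{-u}\,(y-1+e^{-y})\le\frac{e^{-u}}{1-e^{-u}}\cdot\frac{s^2}{2}.
\]
For $s\le u$ the left-hand side is zero, so the inequality between the outer terms holds for all $s>0$.
Integrating it with respect to $\nu$ and applying \eqref{eq:tail}, we obtain
\[
\gamma^*\,e^{-u}(1-e^{-u})\le\frac{e^{-u}}{1-e^{-u}}\cdot A(g).
\]
This says that $A(g)\ge\gamma^*\big(1-\sqrt{R(g)}\big)^2$.
\end{proof}

The proposition limits this particular analysis.
It is not a hardness result.

\section{Conclusion}

We gave a deterministic polynomial-time algorithm for finding a $6.13$-stable committee from ranked ballots.
The same factor holds in participatory budgeting with monotone preferences, against any listed family of objections.
The algorithm uses only linear programming and rounding, and its gain comes from carrying fractions of voters from one round to the next.
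The main open question is whether the remaining gap to $4.9108$ can be closed in polynomial time, or whether some factor above the existence threshold is computationally hard.
It would also be interesting to find natural classes of preferences for which exponentially many objections can be handled without listing them.

\end{document}
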